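\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thma}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\overline{L}}
\newcommand{\bM}{\overline{M}}

\begin{document}

\parskip=8pt

\title{The lattice kissing number in ten dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no lattice in 10 dimensions has kissing number greater than 336, and that the laminated lattice $\Lambda_{10}$ is the only one to reach this value. The lattice kissing number was previously known in dimensions up to 9 and in dimension 24. We first show that every ten dimensional lattice has a hyperplane section containing more than half of its minimal vectors. The recent classification of perfect forms in nine dimensions then forces a lattice with 336 or more contacts to contain $E_6$, $E_7$ or $E_8$, and the remaining possibilities are settled by examining the glue. Beyond that classification, no machine computation is used. It follows that the arrangement of 378 spheres found by Elser and Gravel has more contacts than any lattice in its dimension.
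\end{abstract}

\subsection*{Introduction}

The \textit{kissing number} of a lattice counts its shortest non-zero vectors, or equivalently the spheres that touch a given one in the associated packing. Its maximum over all lattices is known in few dimensions. Watson \cite{Watson} determined it for $n\le 9$ in 1971, finding 2, 6, 12, 24, 40, 72, 126, 240 and 272. The value 196560 for $n=24$ follows from the bounds of Levenshtein \cite{Lev} and of Odlyzko and Sloane \cite{OS}. To our knowledge no dimension has been added since 1979. In nine dimensions Watson's result shows that lattices are not the best source of kissing arrangements, because a non-lattice packing achieves 306 \cite{SPLAG}.

This paper is prompted by the situation in ten dimensions. Elser and Gravel \cite{EG} explained an arrangement of 378 kissing spheres, found by a numerical search, as part of a quasicrystalline packing. They compared it with the 336 contacts of the densest known lattice $\Lambda_{10}$, and with the 372 and 500 contacts that occur in periodic packings. The record is now 510 \cite{Gan}. These comparisons leave open whether the non-lattice arrangements are out of reach of all lattices, or only of the known ones. The upper bound of 553 for arbitrary arrangements \cite{MO} is too large to decide this. We show that 336 is the exact maximum for lattices, and that only $\Lambda_{10}$ attains it.

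In outline, a lattice $L$ with at least 168 pairs of minimal vectors has a nine dimensional section $M$ with at least 89 pairs. Dutour Sikiri\'c and van Woerden \cite{DW} have enumerated all $2{,}237{,}251{,}040$ perfect lattices in nine dimensions, and only six of them have so many. We construct all six by gluing, and show that $M$ either is the lattice $K_9$ or contains $E_7$. We then show that there is no room in $L$ for the remaining minimal vectors unless $L$ contains $E_8$. That case is elementary. The strategy of bounding kissing numbers through sections goes back to Watson. Our way of finding a section is a duality argument in the manner of Mordell \cite{Mordell} and of Berg\'e and Martinet \cite{BM}.

Our terminology is that of \cite{SPLAG, Martinet}. The \textit{norm} of $x$ is $\|x\|^2=x\cdot x$. Lattices are scaled to have minimal norm 2, except for the projected lattices introduced below, and $s(L)$ is the number of pairs $\pm x\in L$ of norm 2. Thus $s$ is half the kissing number. We write $\det L$ for the Gram determinant and $\gamma(L)=2/(\det L)^{1/n}$. The Hermite constant $\gamma_n$ is the maximum of $\gamma(L)$ in $n$ dimensions. A lattice is \textit{perfect} if no non-zero quadratic form vanishes on all its minimal vectors; $E_6$, $E_7$ and $E_8$ are perfect. We say that $L$ \textit{contains} $E_n$ if it has a sublattice isometric to $E_n$ at this scale.

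We use the following results of the computer classification \cite{DW}. The third is read from its table of perfect forms by kissing number.
\begin{enumerate}
\item[(C1)] $\gamma_9=2$.
\item[(C2)] No nine dimensional lattice has $92\le s\le 98$, or $s>136$.
\item[(C3)] Up to similarity, exactly six perfect nine dimensional lattices have $s\ge 89$. Two have $s=90$, and one each has $s=91$, 99, 129 and 136.
\end{enumerate}
Mordell's inequality $\gamma_n\le\gamma_{n-1}^{(n-1)/(n-2)}$ \cite{Mordell}, together with (C1), gives
\begin{equation}\label{mordell}
\gamma_{10}\le 2^{9/8}.
\end{equation}

\subsection*{Glue for the lattices $E_6$, $E_7$ and $E_8$}

Let $R$ be one of these three lattices, and let $X$ be the space it spans. For a coset $t\in X/R$, the \textit{depth} $\Delta(t)$ is the smallest norm in $t$, and $\tau(t)$ is the number of elements with that norm. In particular $\Delta(0)=0$ and $\tau(0)=1$. The shortest elements of $t$ are the vertices of a translated face of the Delaunay tiling of $R$. Table 1 lists the possibilities \cite{cells}. Since these vertices are at mutual squared distance at least 2, we always have
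\begin{equation}\label{simplex}
\Delta(t)\ge 1-1/\tau(t).
\end{equation}

\renewcommand\arraystretch{1.4}
\begin{table}[ht]
\begin{center}
\begin{tabular}{cccccc}
$R$ & $s(R)$ & $\max\Delta$ & simplices & cross-polytope & Gosset polytope\\
\hline
$E_6$ & 36 & $4/3$ & $\tau\le 6$ & $\tau=10$, $\Delta\ge1$ & $\tau=27$, $\Delta=4/3$\\
$E_7$ & 63 & $3/2$ & $\tau\le 8$ & $\tau=12$, $\Delta\ge1$ & $\tau=56$, $\Delta=3/2$\\
$E_8$ & 120 & $1$ & $\tau\le 9$ & $\tau=16$, $\Delta=1$ & ---
\end{tabular}
\caption{Faces of the Delaunay tilings. The full dimensional cells are the Gosset polytopes, the simplices with 8 vertices in $E_7$ and 9 vertices in $E_8$, and the cross-polytopes in $E_8$.}
\end{center}
\end{table}

We need the cross-polytopes explicitly.

In $E_8$ they belong to the cosets of $u/2$, where $u\in E_8$ has norm 4.

In $E_7$, let $g$ be the non-trivial class of $E_7^\ast/E_7$, so that $2g=0$. Its 56 shortest elements are the vertices of the Gosset polytope. For a root $r$ and $0<\mu<1$,
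\begin{equation}\label{twelve}
\tau(g+\mu r)=12,\qquad \Delta(g+\mu r)=1+2(\mu-\tfrac12)^2 ,
\end{equation}
and the cross-polytope lies in a hyperplane perpendicular to $r$.

In $E_6$, let $W$ be the set of 27 shortest elements in one non-trivial class of $E_6^\ast/E_6$. They have norm $4/3$ and mutual inner products $1/3$ or $-2/3$, and their inner products with roots are $0$ or $\pm1$. Each $n\in W$ belongs to five triples in $W$ with sum zero, and the roots perpendicular to $n$ span $n^\perp$. The cosets with $\tau=10$ fill the open edges of the Voronoi tiling. They are precisely those of
\begin{equation}\label{ten}
\nu n,\qquad n\in W,\quad 1<\nu<2 .
\end{equation}
Here the cross-polytope is perpendicular to $n$, and $\Delta=1$ when $\nu=3/2$.

Now suppose that a lattice $L$ contains $R$. Every coset has depth less than 2, so $L\cap X=R$. Let $\bL$ be the projection of $L$ into $X^\perp$. The points of $L$ that project to $v\in\bL$ form a set $v+t(v)$, and the \textit{glue} $t\colon\bL\to X/R$ is a homomorphism. Conversely, any lattice $\bL$ and homomorphism $t$ define a lattice $L$, with $\det L=\det R\,\det\bL$. It has minimal norm 2 exactly when
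\begin{equation}\label{packing}
\|v\|^2+\Delta(t(v))\ge 2\qquad\text{for all non-zero } v\in\bL .
\end{equation}
Call $v$ \textit{tight} when equality holds. Then
\begin{equation}\label{count}
s(L)=s(R)+\sum_{\text{tight pairs }\pm v}\tau(t(v)).
\end{equation}
A tight vector with $\tau=27$ extends $E_6$ to $E_7$, and one with $\tau=56$ extends $E_7$ to $E_8$.

\subsection*{Deformations of $E_7$ and $E_8$}

A section of a lattice need not be perfect, so we must know how many minimal vectors can survive a deformation. Call a quadratic form $q$ \textit{admissible} for a root lattice if $q\ge0$ on every root.

\begin{lemma}\label{e7}
A non-zero admissible form for $E_7$ is positive on at least 12 pairs of roots.
\end{lemma}
\begin{proof}
Realize $E_7$ in the hyperplane $\sum x_i=0$ of $\mathbb{R}^8$. Its roots are the 28 pairs $e_i-e_j$ of a subsystem $A_7$, and the vectors with four entries $\frac12$ and four entries $-\frac12$. Put $d_{ij}=q(e_i-e_j)\ge0$. Then $q(x)=-\sum_{i<j}d_{ij}x_ix_j$, and $D=\sum_{i<j} d_{ij}$ is positive. Regard the positive $d_{ij}$ as edge weights of a graph on 8 vertices. A half-integer root splits the vertices into two sets of four, and $q\ge0$ on this root says that the edges cut have total weight at least $D/2$.

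Suppose there are at most four edges, and hence at least four components. If one component has five vertices, it is a tree and the other three vertices are isolated. One of its leaf edges has weight less than $D/2$, and we may cut only that edge. Otherwise every component has at most four vertices. Some union of components then has exactly four (a component of size three is accompanied by an isolated vertex), and we need cut nothing. Both cases are impossible.

Thus $q$ is positive on at least 5 of the 28 pairs of $A_7$. The same holds for each image of $A_7$ under the Weyl group, which is transitive on the 63 pairs of roots. Averaging gives at least $5\times 63/28>11$ pairs.
\end{proof}

The bound 75 in the next lemma is due to Watson \cite{Watson}. We give a proof because we also need to know the structure slightly below that value.

\begin{lemma}\label{e8}
If a non-zero admissible form for $E_8$ vanishes on $Z\ge73$ pairs of roots, then it vanishes on a sublattice $E_7$, and $Z\le75$.
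\end{lemma}
\begin{proof}
The roots are the 56 integer pairs $\pm e_i\pm e_j$ and the 64 half-integer pairs $\epsilon/2$, where $\epsilon\in\{\pm1\}^8$ and $\prod\epsilon_i=1$. The roots perpendicular to any given root form an $E_7$. By averaging over the Weyl group we may choose coordinates so that $q$ vanishes on $Z_1\ge 73\times56/120$ of the integer pairs, that is, $Z_1\ge35$. Write
\[
q(x)=\sum_i c_ix_i^2+\sum_{i<j}b_{ij}x_ix_j,\qquad\text{where } |b_{ij}|\le c_i+c_j .
\]
The indices $\{i,j\}$ contribute 2 to $Z_1$ if $c_i+c_j=0$, and at most 1 otherwise. So $c_i+c_j=0$ for at least seven choices of $\{i,j\}$.

Suppose some $c_i$ is negative, say $c_1=-1$. Then $c_j=1$ and $b_{1j}=0$ for all $j>1$. The condition $Z_1\ge35$ forces $Z_1=35$ and $|b_{ij}|=2$ for all $1<i<j$. We have
\[
4q(\epsilon/2)=6+\sum_{1<i<j}b_{ij}\epsilon_i\epsilon_j ,
\]
where $\epsilon_2,\dots,\epsilon_8$ are unrestricted. If some product $b_{ij}b_{jk}b_{ik}$ is negative, choose $\epsilon_i,\epsilon_j,\epsilon_k$ to make those three terms equal $-2$. The resulting function of the other four signs is non-negative and has mean zero, but has non-zero coefficients. This is impossible. Hence all such products are positive, and $b_{ij}=2\eta_i\eta_j$ for some signs $\eta_i$. Then $4q(\epsilon/2)=(\sum_{i>1}\eta_i\epsilon_i)^2-1$, which vanishes on 35 pairs. This gives $Z=70$, contrary to hypothesis.

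We may therefore assume that $c_1=\dots=c_k=0$ and that the other $c_j$ are positive. Here $k\ge5$ by the count above, and $k\le7$ because $q\ne0$. Also $b_{ij}=0$ for $i,j\le k$. Sort the half-integer pairs into $2^{7-k}$ groups according to $\sigma=(\epsilon_{k+1},\dots,\epsilon_8)$, normalized by $\epsilon_8=1$. Within a group, $(\epsilon_1,\dots,\epsilon_k)$ runs over the $2^{k-1}$ sign vectors of one parity. There $4q$ is a non-negative affine function with \textit{slopes} $\sum_{j>k}b_{ij}\sigma_j$, $i\le k$.

If exactly $l$ slopes are non-zero, with $1\le l<k$, this function has $2^{k-l-1}$ minimizers. If $l=k$ it has at most $k$. So a group on which $q$ is not identically zero has at most $2^{k-2}$ zeros. Unless $l=1$, it has at most 5, 8 or 16 zeros for $k=5$, 6 or 7 respectively. Finally, let $J$ count the indices $i\le k$ for which some $b_{ij}$ is non-zero.

\textit{The case $k=7$.} Here $Z_1\le42+J$ and $l=J$. If $J\ne1$ then $Z\le49+16<73$. So $J=1$, and $q$ has a half-integer zero. After renumbering, this makes $q=c_8x_8(x_8\pm x_1)$, which vanishes on an $E_7$.

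\textit{The case $k=6$.} Here $Z_1\le31+2J\le43$, so the two groups have at least 30 zeros. If $q$ vanishes on a whole group, it vanishes on $30+32$ pairs of the $E_7$ in the hyperplane $\sigma_7x_7=\sigma_8x_8$, and hence on all of it by Lemma \ref{e7}. Otherwise both groups have $l=1$. Then $J\le2$ and $Z\le35+32<73$.

\textit{The case $k=5$.} Here $Z_1\le23+3J\le38$, so the four groups have at least 35 zeros, and $q$ vanishes on a whole group. Suppose it vanishes on two. Their vectors $\sigma$ have the same product $\sigma_i\sigma_j$ for some $i\ne j$. So $q$ vanishes on $20+32$ pairs of the $E_7$ in the hyperplane $\sigma_ix_i=\sigma_jx_j$, and Lemma \ref{e7} again applies. Otherwise the other three groups have at least 19 zeros, and two of them have $l=1$. Any three of the four vectors $\sigma$ are linearly independent, so $J\le2$. This gives $Z_1\le29$, a contradiction.

We have shown that $q$ vanishes on the $E_7$ perpendicular to some root $w$. Thus $q(x)=(x\cdot w)\,\ell(x)$ with $\ell$ linear and non-zero. The 56 roots with $x\cdot w=1$ span the space and form a Gosset polytope with center $w/2$. Since $\ell\ge0$ on them, $\ell(w)>0$, and the zeros of $\ell$ lie on a proper face. Hence $Z\le63+12$.
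\end{proof}

\subsection*{Nine dimensional lattices with many contacts}

We now construct the six lattices of (C3). None of them is new, but we need their glue, which is collected in Table 2.

\begin{table}[ht]
\begin{center}
\begin{tabular}{cccccc}
lattice & $R$ & norms of tight pairs & $\tau$ & $s$ & $\det$\\
\hline
$\Lambda_9$ & $E_8$ & $1$ & 16 & 136 & $1$\\
$L_{129}$ & $E_8$ & $10/9$ & 9 & 129 & $10/9$\\
$L_{99}$ & $E_7$ & $1,\ 1,\ 1$ & 12, 12, 12 & 99 & $3/2$\\
$L_{91}$ & $E_7$ & $9/8,\ 9/8,\ 1$ & 8, 8, 12 & 91 & $7/4$\\
$L_{90}$ & $E_7$ & $17/18,\ 17/18,\ 4/3$ & 12, 12, 3 & 90 & $44/27$\\
$K_9$ & $E_6$ & $1$ (five), $3/2$ (two) & 10 (five), 2 (two) & 90 & $27/16$
\end{tabular}
\caption{The perfect nine dimensional lattices with $s\ge89$.}
\end{center}
\end{table}

Perfection is checked in the same way each time. A form $q$ that vanishes on the minimal vectors vanishes on $X$. For $u\in X$ and $v\in X^\perp$ we can therefore write $q(v+u)=q(v)+u\cdot\phi(v)$, with $\phi\colon X^\perp\to X$ linear. If $v$ is tight, $\phi(v)$ must be perpendicular to the face formed by the shortest elements of $t(v)$. We will see that this forces $\phi=0$. Then $q$ vanishes on the tight vectors, and in each case these determine a quadratic form on $X^\perp$.

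For $\Lambda_9$ and $L_{129}$, the lattice $\bL$ has one generator. Its glue is the center of a cross-polytope or of a full simplex of $E_8$, with depth 1 or $8/9$. These faces are full dimensional, so $\phi=0$.

For the next three, $\bL$ is generated by $a$, $b$, $c$ with $a+b+c=0$ and with the norms shown in Table 2. Every non-zero vector other than $\pm a$, $\pm b$, $\pm c$ has norm greater than 2. We use the coordinates of Lemma \ref{e7}.

\noindent\textbf{The lattice $L_{99}$}. Take the mutually perpendicular roots
\begin{gather*}
r_1=\tfrac12(1,1,1,1,-1,-1,-1,-1),\qquad r_2=\tfrac12(1,1,-1,-1,1,1,-1,-1),\\
r_3=\tfrac12(1,1,-1,-1,-1,-1,1,1).
\end{gather*}
Half their sum lies in $g$. Hence the cosets $g+r_i/2$ sum to zero, and we use them as $t(a)$, $t(b)$, $t(c)$. The vectors $\phi(a)$, $\phi(b)$, $\phi(c)$ are multiples of $r_1$, $r_2$, $r_3$ with sum zero, so $\phi=0$. Note that $\bL$ is hexagonal with minimal norm 1, and that $2t=0$.

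\noindent\textbf{The lattice $L_{91}$}. The vector $\omega=\frac18(7,-1,\dots,-1)$ is the center of a full simplex, with $\Delta=7/8$ and $\tau=8$, and $2\omega\in g$. Choose a root $r$ with $\omega\cdot r=-1/2$. Then $\omega+r/2$ is the reflection of $\omega$ in $r^\perp$, so it is another such center. Take $t(a)=\omega$, $t(b)=\omega+r/2$ and $t(c)=g+r/2$. The first two faces are full dimensional, so $\phi=0$.

\noindent\textbf{The lattice $L_{90}$}. Choose roots with $r\cdot r'=1$. Take $t(a)=g+r/3$, $t(b)=g+r'/3$ and $t(c)=-(r+r')/3$. By \eqref{twelve} the first two have depth $19/18$. The third has depth $2/3$, and its face is a translate of the triangle $0,r,r'$. Now $\phi(a)$ and $\phi(b)$ are multiples of $r$ and $r'$, and their sum is perpendicular to both. So $\phi=0$.

\noindent\textbf{The lattice $K_9$}. Let $\bL$ be generated by
\[
v_0=(1,0,0),\qquad v_{1},v_2=(-\tfrac12,\pm\tfrac{\sqrt3}{2},0),\qquad v_{3},v_4=(-\tfrac12,0,\pm\tfrac{\sqrt3}{2}).
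\]
Its only non-zero vectors of norm at most 2 are the $\pm v_i$, of norm 1, and $\pm(v_1-v_3)$ and $\pm(v_1-v_4)$, of norm $3/2$. Choose distinct $n_0,\dots,n_4\in W$ with $n_0+n_1+n_2=0=n_0+n_3+n_4$. These are the same relations that the $v_i$ satisfy, so we may set $t(v_i)=\frac32n_i$. Again $2t=0$. We have $n_1\cdot n_3=n_1\cdot n_4=1/3$, so $n_1-n_3$ and $n_1-n_4$ are roots. The glue of each vector of norm $3/2$ is therefore half a root, with $\Delta=1/2$ and $\tau=2$.

For $K_9$ we need slightly more than perfection: \textit{a form that vanishes on all but one pair of minimal vectors is zero.} Each root of $E_6$ lies in a subsystem $D_4$, whose 12 pairs split into three orthogonal frames. The sum of $q$ over each frame is the same, so a single omitted root imposes no loss. Omitting a vertex of a cross-polytope does not change its affine span. Thus $\phi(v_i)$ is a multiple of $n_i$ for every $i$, and the two relations give $\phi(v_i)=\lambda n_i$ with a common $\lambda$. At least one of the two edges is intact, say the one over $v_1-v_3$. Then $\lambda(n_1-n_3)$ is perpendicular to $n_1-n_3$, so $\lambda=0$. Finally $q$ vanishes on the $v_i$ and on $v_1-v_3$, and so $q=0$.

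The two lattices with $s=90$ have different determinants. By (C3), Table 2 is complete.

\begin{prop}
Let $M$ be a nine dimensional lattice. If $s(M)\ge89$, then $M$ is $K_9$ or contains $E_7$. If $s(M)\ge92$, then $M$ is $L_{99}$ or contains $E_8$.
\end{prop}
\begin{proof}
Regard $M$ as a positive form on $\Z^9$. By Voronoi's theory \cite[Ch.~3]{Martinet}, there is a perfect form $P$ with minimum 2 whose minimal vectors include those of $M$. It is one of the six in Table 2. The difference $q=M-P$ is non-negative on the minimal vectors of $P$, and vanishes on exactly $s(M)$ pairs of them. On any sublattice where $q$ vanishes, $M$ and $P$ agree.

Let $s(M)\ge89$. If $P=K_9$, at most one pair is lost, so $q=0$. If $P$ is $L_{90}$, $L_{91}$ or $L_{99}$, at most 10 pairs are lost, so $q$ vanishes on $E_7$ by Lemma \ref{e7}. In the other two cases $q$ vanishes on at least $89-16=73$ pairs of $E_8$, and hence on an $E_7$ by Lemma \ref{e8}.

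Let $s(M)\ge92$. If $P=L_{99}$, then $s(M)=99$ by (C2), and $q=0$. Otherwise $q$ vanishes on at least 76 pairs of $E_8$, and hence on all of $E_8$ by Lemma \ref{e8}.
\end{proof}

\subsection*{Sections that keep half the contacts}

A primitive vector $y\in L^\ast$ divides $L$ into \textit{layers} according to the integer $x\cdot y$. Layer 0 is the section $M=L\cap y^\perp$. Let $N_1$ be the number of minimal vectors in layer 1.

\begin{lemma}\label{section}
Let $L$ be an $n$ dimensional lattice whose minimal vectors span the space. Put $s=s(L)$ and $\theta=\gamma_n\gamma(L)/n$. There is a primitive $y\in L^\ast$ for which
\[
s(M)\ge(1-\theta)s,\qquad 3N_1\ge(4-\theta)s-4s(M).
\]
\end{lemma}
\begin{proof}
Consider the positive form $Q(y)=\sum(x\cdot y)^2$ on $L^\ast$, where the sum is over the $s$ pairs of minimal vectors. Fix a basis of $L$ with Gram matrix $G$, and let $A$ be the matrix of $Q$ in the dual basis. Then $\operatorname{tr}(AG)=\sum\|x\|^2=2s$. The eigenvalues of $AG$ are positive, so the inequality of arithmetic and geometric means gives $\det A\,\det L\le(2s/n)^n$. A minimal vector $y$ of $Q$ is primitive and satisfies
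\[
Q(y)\le\gamma_n(\det A)^{1/n}\le\theta s .
\]
Of the $s-s(M)$ pairs outside $M$, exactly $N_1$ contribute 1 to $Q(y)$, and the others contribute at least 4. Both inequalities follow.
\end{proof}

In ten dimensions \eqref{mordell} gives $\theta\le2^{9/4}/10<0.4757$. When $s\ge168$ we obtain
\begin{equation}\label{numbers}
s(M)\ge89,\qquad 3N_1>592-4s(M).
\end{equation}
We can do better when $L$ contains $E_7$, because $L$ then cannot be very dense.

\begin{lemma}\label{det}
A ten dimensional lattice that contains $E_7$ has $\det L>5/8$.
\end{lemma}
\begin{proof}
We first show that deep glue is close to $g$. Precisely, if $\Delta(t)>1$, then $t=g+z$ for a vector $z$ with
\begin{equation}\label{deep}
\|z\|\le 1/\sqrt2-\sqrt{\Delta(t)-1}.
\end{equation}
Points in a simplex cell have depth at most $7/8$, so $t$ lies in a Gosset cell. Let $z$ be its position relative to the center, and write $z=\lambda p$ with $0\le\lambda\le1$ and $p$ on the boundary of the cell. The facets are at squared distance $1/2$ or $9/14$ from the center, so $\|p\|\ge\max(\|z\|,1/\sqrt2)$. Write $p$ as a convex combination of vertices $w$, and average $\|z-w\|^2$ with the same weights. This gives
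\[
\Delta(t)\le\tfrac32-2\|z\|\,\|p\|+\|z\|^2 .
\]
If $\|z\|\ge1/\sqrt2$, the right side is at most 1. Otherwise it is at most $1+(1/\sqrt2-\|z\|)^2$. This proves \eqref{deep}.

Now $\bL$ has rank 3, and we must show that $\det\bL>5/16$. Let $A\le B$ be the norms of its first two successive minima, attained by $v$ and $v'$. By \eqref{packing}, $A\ge1/2$. Since $\gamma_3^3=2$, Minkowski's second theorem gives
\begin{equation}\label{mink}
\det\bL\ge AB^2/2 .
\end{equation}
This exceeds $0.334$ if $A\ge7/8$. So we may write $A=1-u^2/2$ with $1/2<u\le1$. We claim that
\begin{equation}\label{second}
B\ge1-(1-u)^2/2 .
\end{equation}
This is clear if $B\ge1$, so let $B=1-u'^2/2$ with $u'>0$. By \eqref{packing} and \eqref{deep}, $t(v)=g+z$ with $\|z\|\le(1-u)/\sqrt2$. Hence $A+\|z\|^2\le3/2-u$. In the same way $t(v')=g+z'$ with $B+\|z'\|^2\le3/2-u'$. Because $2g=0$, both $(v+z)+(v'+z')$ and $(v+z)-(v'+z')$ are non-zero vectors of $L$. Adding their norms gives $4\le2(3-u-u')$. Thus $u'\le1-u$, which is \eqref{second}.

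Next project $\bL$ along $v$, and let $C$ be the minimal norm of the resulting plane lattice. Since $\gamma_2^2=4/3$, we have $\det\bL\ge\frac34AC^2$. A shortest vector of the projection lifts to a vector whose component along $v$ has norm at most $A/4$. So $C\ge B-A/4$. That lift, together with $v$ and $E_7$, defines a nine dimensional sublattice of $L$ of determinant $2AC$. By (C1) this is at least 1, so $C\ge1/(2A)$. Combining these estimates with \eqref{mink} and \eqref{second},
\[
\det\bL\ \ge\
\begin{cases}
\frac12\,(1-u^2/2)\,\bigl(1-(1-u)^2/2\bigr)^2, & 0.5\le u\le0.8,\\
\frac34\,(1-u^2/2)\,\bigl(1/4+u-3u^2/8\bigr)^2, & 0.8\le u\le0.9,\\
\frac3{16}\,(1-u^2/2)^{-1}, & 0.9\le u\le1 .
\end{cases}
\]
The first two expressions are products of positive concave functions, so each is smallest at an endpoint of its range. Their endpoint values exceed $0.334$, $0.326$ and $0.334$, $0.319$. The third is at least $3/(16\times0.595)>0.315$. All of these exceed $5/16=0.3125$.
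\end{proof}

\subsection*{Ten dimensional lattices}

\begin{thma}
Every ten dimensional lattice has kissing number at most 336, and equality holds only for lattices similar to $\Lambda_{10}$.
\end{thma}
\begin{proof}
Let $s(L)\ge168$. By (C2) the minimal vectors span the space. Choose $y$ and $M$ as in Lemma \ref{section}, so that \eqref{numbers} holds. There are three cases.

\textit{1. $L$ contains $E_8$.} The plane lattice $\bL$ has minimal norm at least 1, and tight vectors have norm at most 2. So no tight vector lies in $2\bL$. Suppose that tight vectors $v\ne\pm v'$ are congruent modulo $2\bL$. Then $(v\pm v')/2$ are non-zero vectors of $\bL$, and $\|v\|^2+\|v'\|^2\ge4$. Hence $v$ and $v'$ both have norm 2, are perpendicular, and have $\tau=1$. It follows that each of the three non-zero classes of $\bL/2\bL$ contributes at most 16 to \eqref{count}. Therefore $s(L)\le120+48=168$.

Equality requires three tight pairs with $\tau=16$, and hence of norm 1. Then $\bL$ is hexagonal. Doubling the glue embeds $\bL/2\bL$ in $E_8/2E_8$ as a plane on which the quadratic form $\|u\|^2/2 \bmod 2$ vanishes. The Weyl group induces the full orthogonal group of this form, so by Witt's theorem all such embeddings are equivalent. Thus $L$ is unique up to isometry. Since $\Lambda_{10}$ contains $E_8$ and has kissing number 336, $L$ is $\Lambda_{10}$.

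Before treating the other cases we make an observation common to both. Suppose $M$ is $L_{99}$ or $K_9$, and use the sublattice $R\subset M$ of Table 2 to form $\bM\subset\bL$. In both cases $\bM$ has minimal norm 1, and $t$ vanishes on $2\bM$. Layer 1 projects to a translate of $\bM$ at some distance $h>0$ from the span of $\bM$. Divide this translate into \textit{classes} modulo $2\bM$. The glue $t$ is constant on each class, so a class with $k$ tight vectors contributes $k\tau$ to $N_1$. These $k$ vectors lie on a sphere parallel to $\bM$, of squared radius
\[
\rho^2=2-\Delta-h^2<2,
\]
at mutual squared distances at least 4. They therefore subtend obtuse angles at the center, and $k\le\operatorname{rank}\bM+1$. Moreover $\rho^2\ge2(k-1)/k$, so
\begin{equation}\label{classes}
\Delta\le1-h^2\quad\text{if } k\ge2,\qquad\qquad \Delta\le\tfrac23-h^2\quad\text{if } k\ge3 .
\end{equation}

\textit{2. $L$ contains $E_7$ but not $E_8$.} By Lemma \ref{det}, $\gamma(L)<2\,(8/5)^{1/10}<2.0963$. With \eqref{mordell} this gives $\theta<0.4573$, and so $s(M)>0.5427\times168>91$. By the Proposition, $M=L_{99}$. Then \eqref{numbers} gives $N_1\ge66$.

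There are four classes, each with $k\le3$. No tight vector has $\tau=56$, since $L$ does not contain $E_8$. If $k=1$, the class contributes at most 12. If $k=2$, then $\Delta<1$ and $\tau\le8$, so it contributes at most 16. If $k=3$, then $\Delta<2/3$ and $\tau\le2$ by \eqref{simplex}, so it contributes at most 6. Thus $N_1\le64$, a contradiction.

\textit{3. $L$ does not contain $E_7$.} By the Proposition, $M=K_9$. Then \eqref{numbers} gives $N_1\ge78$. By \eqref{mordell} we have $\det L\ge2^{-5/4}$, and therefore
\[
h^2=\det L/\det K_9\ge 2^{-5/4}\times\tfrac{16}{27}>\tfrac15 .
\]
There are eight classes, each with $k\le4$, and no tight vector has $\tau=27$. By \eqref{classes} and \eqref{simplex}, $k=2$ implies $\tau\le4$, and $k\ge3$ implies $\tau=1$. If $k=1$, then $\tau=10$ or $\tau\le6$. So each class either has $\tau=10$ and contributes 10, or contributes at most 8. As $6\times10+2\times8<78$, at least seven classes have $\tau=10$.

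The eight classes fall into two sets of four under translation by $v_1$ and $v_3$. In one of these sets every class has $\tau=10$. The four values of the glue on that set are
\begin{equation}\label{plane}
t_0,\qquad t_0+\tfrac32n_1,\qquad t_0+\tfrac32n_3,\qquad t_0+\tfrac32n_1+\tfrac32n_3 ,
\end{equation}
and each has the form \eqref{ten}.

Take any one of them, $\nu n$, and let $\nu'n'$ be the one that differs from it by $\frac32n_1$. These two cosets are distinct, and $2\nu n-2\nu'n'\in E_6$. If $n=n'$, then $2(\nu-\nu')$ is a multiple of 3. This forces $\nu=\nu'$, which is impossible. So $n\ne n'$, and there is a root perpendicular to $n'$ whose inner product with $n$ is 1. Taking the inner product with this root shows that $2\nu$ is an integer. Hence $\nu=3/2$.

Twice each coset in \eqref{plane} is thus represented in $E_6/2E_6$ by a vector $3n$, of norm 12. The quadratic form $\|u\|^2/2\bmod2$ vanishes on all four of these. But the sum of a quadratic form over the four points $u$, $u+\alpha$, $u+\beta$, $u+\alpha+\beta$ equals its bilinear form on $\alpha,\beta$. Here that value is $(3n_1)\cdot(3n_3)=3$, which is odd. This contradiction completes the proof.
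\end{proof}

Lemma \ref{section} carries the result one dimension further, though not sharply. Mordell's inequality gives $\gamma_{11}\le2^{5/4}$, so $\theta<0.5143$ and $s\le168/0.4857<346$. An eleven dimensional lattice therefore has kissing number at most 690. This is well above the 438 of the best known example. Our method does not identify the densest lattice in ten dimensions, and it gives no bound for kissing arrangements that do not come from lattices.

We return finally to the arrangements with which we began. The 372 contacts in the densest known ten dimensional packing, the 378 contacts in the quasicrystal of Elser and Gravel, and the record of 510 all exceed what any lattice can achieve. The glued lattice from which the quasicrystal is projected lives in twelve dimensions, and the theorem shows that its 378 contacts could not have been obtained from a lattice in ten.

\begin{thebibliography}{99}

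\bibitem{BM} A.-M. Berg\'e and J. Martinet, Sur un probl\`eme de dualit\'e li\'e aux sph\`eres en g\'eom\'etrie des nombres, \textit{J. Number Theory} \textbf{32} (1989), 14--42.

\bibitem{cells} J. H. Conway and N. J. A. Sloane, The cell structures of certain lattices, in \textit{Miscellanea Mathematica}, Springer, 1991, 71--107.

\bibitem{SPLAG} J. H. Conway and N. J. A. Sloane, \textit{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{DW} M. Dutour Sikiri\'c and W. van Woerden, The lattice packing problem in dimension 9 by Voronoi's algorithm, arXiv:2508.20719 (2025).

\bibitem{EG} V. Elser and S. Gravel, Laminating lattices with symmetrical glue, \textit{Discrete Comput. Geom.} \textbf{43} (2010), 363--374.

\bibitem{Gan} M. Ganzhinov, Highly symmetric lines, arXiv:2207.08266 (2022).

\bibitem{Lev} V. I. Levenshtein, On bounds for packings in $n$-dimensional Euclidean space, \textit{Soviet Math. Dokl.} \textbf{20} (1979), 417--421.

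\bibitem{MO} F. C. Machado and F. M. de Oliveira Filho, Improving the semidefinite programming bound for the kissing number by exploiting polynomial symmetry, \textit{Exp. Math.} \textbf{27} (2018), 362--369.

\bibitem{Martinet} J. Martinet, \textit{Perfect Lattices in Euclidean Spaces}, Springer, 2003.

\bibitem{Mordell} L. J. Mordell, Observation on the minimum of a positive quadratic form in eight variables, \textit{J. London Math. Soc.} \textbf{19} (1944), 3--6.

\bibitem{OS} A. M. Odlyzko and N. J. A. Sloane, New bounds on the number of unit spheres that can touch a unit sphere in $n$ dimensions, \textit{J. Combin. Theory Ser. A} \textbf{26} (1979), 210--214.

\bibitem{Watson} G. L. Watson, The number of minimum points of a positive quadratic form, \textit{Dissertationes Math.} \textbf{84} (1971).

\end{thebibliography}

\end{document}
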